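\documentclass[a4paper,fleqn,leqno]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\title{Spatially inhomogeneous populations with seed-banks:\\
a short proof of the clustering dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Moran model with seed-banks on $\Z^d$ in which the active and the dormant populations have finite sizes that vary from colony to colony. A theorem of den Hollander and Nandan concerns non-clumping active populations and seed-banks of bounded relative strength. It says that \emph{clustering} forces the symmetrised migration kernel to be recurrent, and that for symmetric migration recurrence implies clustering.

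We give a short proof of this theorem and of the clustering criterion that accompanies it. Two dual particles do not feel each other before they reach a common colony, so it suffices to estimate the probability that two \emph{independent} particles meet. In the recurrent case a first-moment argument bounds this probability from below, uniformly in the starting points. In the transient case an energy estimate shows that it is not always $1$. The regular variation assumption in the original theorem is not needed, and neither is non-clumping in the transient case.

\medskip\noindent
\emph{Keywords:} Moran model, seed-bank, duality, coexistence versus clustering, collisions of random walks.

\medskip\noindent
\emph{MSC 2020:} Primary 60K35; Secondary 60J27, 92D25.
\end{abstract}

\section{Introduction}

\subsection{Background and targets}

A \emph{seed-bank} is a reservoir of dormant individuals, who take no part in reproduction until they wake up. In the genealogy of a population, dormancy shows up as periods during which an ancestral lineage is frozen \cite{BCKW16}. For a spatial population, the basic question is whether these delays affect the dichotomy between \emph{clustering} (one type takes over locally) and \emph{coexistence} (both types persist). Greven, den Hollander and Oomen \cite{GHO} studied this question for homogeneous seed-banks and infinitely large colonies.

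In \cite{HN01}, den Hollander and Nandan constructed a model with finite colonies of varying sizes, and showed that it clusters precisely when two particles in its dual are certain to coalesce. In \cite{HN02} they related this property to recurrence of the migration, for seed-banks of bounded relative strength. Their argument passes through three two-particle systems, linked by generator and martingale comparisons, and ends with an analysis of activity times based on renewal theory, Fourier analysis and regular variation. According to a footnote in \cite[Section~2.2]{N23}, a gap in it was later closed with a zero-one law in \cite[Lemma~A.2.2]{Thesis}. We know of no other proof.

The target of the present paper is a direct proof. Let $\nu$ be the probability that two dual particles coalesce, and $h$ the probability that two independent particles ever occupy the same colony, both viewed as functions of the starting points. Let $\kappa$ bound the relative strengths of the seed-banks. There are three steps:
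\begin{itemize}
\item[(A)] We have $\nu\leq h$. Under non-clumping, $\inf h>0$ implies $\nu\equiv1$.
\item[(B)] If the migration is symmetric and recurrent, then $h\geq 1/(1+\kappa)$.
\item[(C)] If the symmetrised migration is transient, then $h\not\equiv1$.
\end{itemize}
Like \cite{HN02}, we start from the construction of the system and the dual characterisation of clustering in \cite{HN01}. Beyond this we use only textbook facts.

The ideas have the following origins. Step (A) keeps two elementary ingredients of \cite[Section~3]{HN02}, which we prove again as Lemmas~\ref{L.01} and~\ref{L.local}. Step (B) is a first-moment variant of the Green function criterion for collisions due to Barlow, Peres and Sousi \cite[Theorem~3.1]{BPS}. Step (C) is the method of Nash \cite{Nash}, with a general profile in place of a power, in the spirit of Coulhon \cite{C96}.

\subsection{Outline}

Section~\ref{s.main} contains the model, its dual and the theorems. Section~\ref{s.duals} carries out step (A). Section~\ref{s.proofs} carries out steps (B) and (C) and deduces the theorems. Section~\ref{s.disc} comments on the differences with the original argument.

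\section{Main theorems}
\label{s.main}

In Section~\ref{ss.def} we collect what we need from \cite{HN01}. In Section~\ref{ss.dich} we state the results to be proved.

\subsection{Quick definition of the system and its dual}
\label{ss.def}

Colony $i\in\Z^d$, $d\geq1$, holds $N_i\geq2$ active and $M_i\geq2$ dormant individuals, each of type $\heartsuit$ or $\spadesuit$. An active individual at $i$ copies, at rate $a(i,j)$, the type of a uniformly chosen active individual at $j$. At rate $\lambda\in(0,\infty)$ it swaps places with a uniformly chosen dormant individual at $i$. The standing assumptions of \cite{HN02} are in force throughout.

\begin{assumption}{\bf [Migration and growth]}
\label{A.standing}
The kernel $a(\cdot\,,\cdot)$ is irreducible and translation invariant, with $a(0,0)=\frac12$ and $c:=\sum_{k\neq0}a(0,k)<\infty$. Moreover, one of the following holds:
\begin{itemize}
\item[(a)] $\log N_i=o(\|i\|)$ and $\sum_k\e^{\delta\|k\|}a(0,k)<\infty$ for some $\delta>0$.
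\item[(b)] $N_i=O(\|i\|^\gamma)$ and $\sum_k\|k\|^{d+\gamma+\delta}a(0,k)<\infty$ for some $\gamma,\delta>0$.
\end{itemize}
\end{assumption}

\noindent
By \cite{HN01}, the system is then well-defined, and it converges to an equilibrium when the initial types are i.i.d. It \emph{clusters} if these equilibria are carried by the two mono-type configurations, and exhibits \emph{coexistence} otherwise. We write
\begin{equation}
K_i:=\frac{N_i}{M_i},\qquad \kappa:=\sup_{i\in\Z^d}K_i^{-1},\qquad
\hat a(i,j):=\tfrac12[a(i,j)+a(j,i)].
\end{equation}

A dual particle lives on $G:=\Z^d\times\{0,1\}$, where $1$ means active and $0$ means dormant. On its own, it is the Markov chain $\Theta=(\Theta_t)_{t\geq0}$ with transitions
\begin{equation}
\label{e.single}
\begin{aligned}
(i,1)&\to(j,1) &&\text{at rate } a(i,j),\quad j\neq i,\\
(i,1)&\to(i,0) &&\text{at rate } \lambda,\\
(i,0)&\to(i,1) &&\text{at rate } \lambda K_i.
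\end{aligned}
\end{equation}

\begin{definition}{\bf [Two-particle systems]}
\label{D.duals}
The \emph{independent pair} $(\Theta,\Theta')$ consists of two independent copies of \eqref{e.single}. Add to $G\times G$ an absorbing state $\circledast$, which represents coalescence, and consider three modifications of this pair:
\begin{itemize}
\item[(1)] When both particles are at colony $i$ and exactly one is active, the rate at which each of them switches between active and dormant is lowered by $\lambda/M_i$.
\item[(2)] When both particles are active at colony $i$, the pair jumps to $\circledast$ at rate $1/N_i$.
\item[(3)] A migration step into a colony $j$ where the other particle is active is replaced, with probability $1/N_j$, by a jump to $\circledast$.
\end{itemize}
Rules (1)--(3) define the \emph{two-particle dual} $\xi$. Rules (1)--(2) define the \emph{auxiliary dual} $\hat\xi$. We write $\nu(\eta)$ and $\hat\nu(\eta)$ for their probabilities of absorption in $\circledast$ when started from $\eta\in G\times G$. \hfill$\Box$
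\end{definition}

\noindent
These are the processes $\xi$ and $\hat\xi$ of \cite{HN02}. Forgetting the labels of the particles in $\xi$ gives the dual of \cite{HN01}, up to the coalescence time. None of the chains explodes: a particle migrates or falls asleep at rate at most $c+\lambda$, and it must fall asleep between two wake-ups.

\begin{theorem}{\bf [Clustering condition]} {\rm\cite[Theorem 3.17]{HN01}}
\label{T.dual}
The system clusters if and only if $\nu\equiv1$.
\end{theorem}

\subsection{Clustering versus coexistence}
\label{ss.dich}

The active populations are called \emph{non-clumping} when
\begin{equation}
\label{e.nc}
\inf_{i\in\Z^d}\sum_{\|j-i\|\leq R}\frac1{N_j}>0\quad\text{for some }R<\infty.
\end{equation}
We prove both main theorems of \cite{HN02}.

\begin{theorem}{\bf [Clustering criterion]}
\label{T.crit}
If $\hat\nu\equiv1$, then the system clusters. Under \eqref{e.nc}, clustering implies $\hat\nu\equiv1$.
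\end{theorem}

\begin{theorem}{\bf [Clustering regime]}
\label{T.regime}
Suppose that $\kappa<\infty$.
\begin{itemize}
\item[{\rm(a)}] If the system clusters, then $\hat a(\cdot\,,\cdot)$ is recurrent.
\item[{\rm(b)}] If $a(\cdot\,,\cdot)$ is symmetric and recurrent, and \eqref{e.nc} holds, then the system clusters.
\end{itemize}
\end{theorem}

\noindent
Theorem~\ref{T.regime} contains \cite[Theorem~2.13]{HN02}. There, \eqref{e.nc} is imposed in both parts, and the time-$t$ return probability $\hat a_t(0,0)$ of the random walk with rates $\hat a(\cdot\,,\cdot)$ is required to be regularly varying.

\begin{corollary}{\bf [Dimensional dichotomy]}
\label{C.dim}
Suppose that $\kappa<\infty$. For $d\geq3$ there is coexistence. For $d\leq2$ there is clustering, provided that $a(\cdot\,,\cdot)$ is symmetric and \eqref{e.nc} holds.
\end{corollary}

\section{Dual processes: from meeting to coalescence}
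\label{s.duals}

In this section we reduce absorption to a hitting problem for the independent pair. Put
\begin{equation}
\begin{aligned}
D&:=\big\{[(i,\alpha),(i,\beta)]\colon\, i\in\Z^d,\ \alpha,\beta\in\{0,1\}\big\},\\
\Delta&:=\big\{[(i,1),(i,1)]\colon\, i\in\Z^d\big\},
\end{aligned}
\end{equation}
and let $h(\eta)$ be the probability that the independent pair started from $\eta$ is in $D$ at some time $t\geq0$.

\begin{lemma}{\bf [Zero-one property]}
\label{L.01}
If $\inf\nu>0$, then $\nu\equiv1$. The same holds for $\hat\nu$.
\end{lemma}

\begin{proof}
Let $\tau$ be the absorption time. The Markov property at time $t$ gives $\P(t<\tau<\infty)\geq(\inf\nu)\,\P(\tau>t)$. Let $t\to\infty$ to get $\P(\tau=\infty)=0$.
\end{proof}

\begin{lemma}{\bf [Absorption from a common colony]}
\label{L.local}
Assume \eqref{e.nc}. Then $\inf_\Delta\nu>0$ and $\inf_\Delta\hat\nu>0$. If also $\kappa<\infty$, then $\inf_D\nu>0$.
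\end{lemma}

\begin{proof}
By \eqref{e.nc}, there is a $C<\infty$ such that for each $i$ we can find $k$ with $\|k\|\leq R$ and $N_{i+k}\leq C$. For each of these finitely many $k$, fix a path from $0$ to $k$ whose steps have positive rate. From $[(i,1),(i,1)]$, prescribe the following jumps: the first particle follows the translated path to $i+k$, then the second does the same, and then the pair is absorbed. While both particles are active, the total jump rate of $\xi$ or $\hat\xi$ is at most $2c+2\lambda+1$. A prescribed step $j\to j'$ has rate at least $\frac12a(j,j')$, and the last jump has rate at least $1/C$. Hence the prescribed sequence has a probability that is bounded below uniformly in $i$.

Next, start $\xi$ in $D\setminus\Delta$, at colony $i$. If both particles are dormant, then the next jump wakes one of them. If exactly one is dormant, then it wakes up at rate $\lambda(N_i-1)/M_i\geq\lambda/(2\kappa)$, while the other jumps have total rate at most $c+\lambda$. So $\Delta$ is reached with a probability that is bounded below uniformly in $i$.
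\end{proof}

\begin{lemma}{\bf [Comparison]}
\label{L.comp}
On $G\times G$,
\begin{equation}
\big(\inf\nolimits_D\nu\big)\,h\leq\nu\leq h,\qquad
\big(\inf\nolimits_\Delta\hat\nu\big)\,\nu\leq\hat\nu\leq\nu.
\end{equation}
\end{lemma}

\begin{proof}
Outside $D$ only rule (3) applies, and it merely redirects to $\circledast$ some of the jumps into $D$. Hence $\xi$ hits $D\cup\{\circledast\}$ with probability exactly $h$. The first two inequalities follow from the strong Markov property.

Construct $\xi$ by following $\hat\xi$ until rule (3) first replaces a jump. Then $\xi$ is absorbed no later than $\hat\xi$, so $\hat\nu\leq\nu$. At the moment when $\xi$ is absorbed, $\hat\xi$ is in $\Delta\cup\{\circledast\}$. Hence $\hat\xi$ hits this set with probability at least $\nu$, and the strong Markov property gives the remaining inequality.
\end{proof}

\section{Proofs: meeting probabilities and main theorems}
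\label{s.proofs}

In Sections~\ref{ss.rec} and~\ref{ss.trans} we estimate $h$ for recurrent and for transient migration. In Section~\ref{ss.concl} we put the pieces together.

Write $L:=1+\kappa$, and let $p_t(\cdot\,,\cdot)$ be the transition kernel of $\Theta$. For a given starting point $x\in G$, put $u_i(t):=p_t(x,(i,1))$ and $v_i(t):=K_i\,p_t(x,(i,0))$. Since $\sum_{j\neq i}a(j,i)=c$, the Kolmogorov forward equations read
\begin{equation}
\label{e.forward}
\dot u_i=\sum_{j\neq i}a(j,i)(u_j-u_i)+\lambda(v_i-u_i),\qquad
K_i^{-1}\dot v_i=\lambda(u_i-v_i).
\end{equation}
Let $\mu$ be the uniform probability measure on $[-\pi,\pi]^d$, and put $\psi(\theta):=\sum_ka(0,k)[1-\cos(\theta\cdot k)]$. Then $\hat a_t(0,0)=\int\e^{-t\psi}\,\d\mu$, so that
\begin{equation}
\label{e.Gamma}
\Gamma(s):=\int_0^\infty\e^{-st}\,\hat a_t(0,0)\,\d t=\int\frac{\d\mu}{s+\psi},\qquad s\geq0.
\end{equation}
The kernel $\hat a(\cdot\,,\cdot)$ is recurrent if and only if $\Gamma(0)=\infty$.

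\subsection{Recurrent migration}
\label{ss.rec}

\begin{proposition}{\bf [Uniform chance to meet]}
\label{P.rec}
If $\kappa<\infty$ and $a(\cdot\,,\cdot)$ is symmetric and recurrent, then $h\geq1/L$ on $G\times G$.
\end{proposition}

\begin{proof}
By symmetry, $\Theta$ is reversible with respect to the weights $m(i,1):=1$ and $m(i,0):=K_i^{-1}$. Hence $\sum_zp_t(x,z)p_t(y,z)/m(z)=p_{2t}(x,y)/m(y)$. For $s>0$ this gives
\begin{equation}
\label{e.collision}
g_s(x,y):=\int_0^\infty\e^{-st}\,\frac{p_t(x,y)}{m(y)}\,\d t
=2\,\E_{x,y}\bigg[\int_0^\infty\e^{-2st}\,\frac{\mathbf 1_{\{\Theta_t=\Theta'_t\}}}{m(\Theta_t)}\,\d t\bigg].
\end{equation}
The last integrand vanishes until the pair hits $D$. By the strong Markov property,
\begin{equation}
\label{e.first}
g_s(x,y)\leq h(x,y)\,\sup\nolimits_Dg_s.
\end{equation}

We now estimate $g_s(x,y)$ for $x=(i,\alpha)$ and $y=(j,\beta)$. The value of $\beta$ hardly matters. Indeed, by \eqref{e.forward} and integration by parts,
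\begin{equation}
\label{e.layers}
\lambda\,\big|g_s(x,(j,1))-g_s(x,(j,0))\big|
=\bigg|\int_0^\infty\e^{-st}\,\partial_tp_t(x,(j,0))\,\d t\bigg|\leq1.
\end{equation}
Let $(W_r)_{r\geq0}$ be the random walk with rates $a(\cdot\,,\cdot)$ started at $i$. We obtain $\Theta$ from $W$ by inserting a dormant period at each point $r$ of an independent Poisson process of rate $\lambda$, and also at $r=0$ if $\alpha=0$. Given $W$ and these points, the period inserted at $r$ is exponential with mean $1/(\lambda K_{W_r})\leq\kappa/\lambda$. Let $T_r$ be $r$ plus the total length of the periods inserted in $[0,r]$. Then $T_r\geq r$, $\E[T_r\mid W]\leq Lr+\kappa/\lambda$, and
\begin{equation}
\label{e.timechange}
g_s(x,(j,1))=\int_0^\infty\E\big[\e^{-sT_r}\mathbf 1_{\{W_r=j\}}\big]\,\d r.
\end{equation}
Taking $j=i$, and using $T_r\geq r$ and \eqref{e.layers}, we get $\sup_Dg_s\leq\Gamma(s)+\lambda^{-1}$. For general $j$, let $H$ be the hitting time of $j$ by $W$. Jensen's inequality, conditionally on $W$, gives
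\begin{equation}
g_s(x,(j,1))\geq\e^{-s\kappa/\lambda}\int_0^\infty\e^{-Lsr}\,\P(W_r=j)\,\d r
=\e^{-s\kappa/\lambda}\,\E[\e^{-LsH}]\,\Gamma(Ls).
\end{equation}
By \eqref{e.Gamma}, $\Gamma(Ls)\geq\Gamma(s)/L$. Therefore \eqref{e.first} and \eqref{e.layers} yield
\begin{equation}
h(x,y)\geq\frac{L^{-1}\,\e^{-s\kappa/\lambda}\,\E[\e^{-LsH}]\,\Gamma(s)-\lambda^{-1}}{\Gamma(s)+\lambda^{-1}}.
\end{equation}
Since $W$ is irreducible and recurrent, $H<\infty$ a.s.\ and $\Gamma(s)\to\infty$ as $s\downarrow0$. So the right-hand side tends to $1/L$.
\end{proof}

\subsection{Transient migration}
\label{ss.trans}

\begin{proposition}{\bf [Positive chance never to meet]}
\label{P.trans}
If $\kappa<\infty$ and $\hat a(\cdot\,,\cdot)$ is transient, then $h\not\equiv1$.
\end{proposition}

\begin{proof}
Start both independent particles at $x=(0,1)$, and let $f(t)$ be the probability that the pair is in $D$ at time $t$. The pair leaves $D$ at rate at most $2c$. So if $h\equiv1$, then $\int_T^\infty f(t)\,\d t\geq1/(2c)$ for every $T$. It therefore suffices to show that $f$ is integrable. By the Cauchy--Schwarz inequality,
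\begin{equation}
\label{e.fJ}
f=\sum_i(u_i+K_i^{-1}v_i)^2\leq LJ,\qquad J:=\sum_i(u_i^2+K_i^{-1}v_i^2).
\end{equation}

We first compute the derivative of $J$. By \eqref{e.forward},
\begin{equation}
\tfrac12\,\partial_t(u_i^2+K_i^{-1}v_i^2)=u_i\sum_{j\neq i}a(j,i)(u_j-u_i)-\lambda(u_i-v_i)^2.
\end{equation}
Integrate over a finite time interval and sum over $i$. Sum and integral may be interchanged, because the first terms on the right have absolute sum at most $c$, and the second terms all have the same sign. Put $U(\theta):=\sum_ju_j\e^{\ii\theta\cdot j}$ and use Parseval's identity in the form $\sum_iu_iu_{i-k}=\int\cos(\theta\cdot k)|U|^2\,\d\mu$. We find that $J$ is absolutely continuous and non-increasing, with $0<J\leq J(0)=1$, and that
\begin{equation}
\label{e.energy}
-\tfrac12\dot J=\int\psi\,|U|^2\,\d\mu+\lambda\|u-v\|_2^2\qquad\text{for a.e. }t.
\end{equation}

Next we bound $J$ in terms of $-\dot J$. For $\rho\in(0,1)$, let $\phi(\rho)$ be the smallest $b\geq 0$ with $\mu(1/\psi>b)\leq\rho$. Thus $\phi$ is the decreasing rearrangement of $1/\psi$, and $\int_0^1\phi(\rho)\,\d\rho=\Gamma(0)<\infty$. Splitting according to whether or not $1/\psi>\phi(\rho)$, and using $|U|\leq1$, we get
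\begin{equation}
\label{e.nash}
\|u\|_2^2=\int|U|^2\,\d\mu\leq\rho+\phi(\rho)\int\psi\,|U|^2\,\d\mu.
\end{equation}
Since $v_i^2\leq2u_i^2+2(u_i-v_i)^2$, it follows from \eqref{e.energy} and \eqref{e.nash} that, for a.e.\ $t$ and all $\rho\in(0,1)$,
\begin{equation}
J\leq2L\big(\|u\|_2^2+\|u-v\|_2^2\big)\leq2L\rho-L\,[\phi(\rho)+\lambda^{-1}]\,\dot J.
\end{equation}
With the choice $\rho=\rho(t):=J(t)/(4L)$, this becomes $\rho\leq-2L\,[\phi(\rho)+\lambda^{-1}]\,\dot\rho$. Integrating over $t$ and changing variables, we arrive at
\begin{equation}
\int_0^\infty\rho(t)\,\d t\leq2L\int_0^1[\phi(\rho)+\lambda^{-1}]\,\d\rho=2L\,[\Gamma(0)+\lambda^{-1}]<\infty.
\end{equation}
By \eqref{e.fJ}, $f\leq4L^2\rho$, and so $f$ is integrable.
\end{proof}

\subsection{Conclusion}
\label{ss.concl}

By Theorem~\ref{T.dual}, clustering is the same as $\nu\equiv1$.

\begin{proof}[Proof of Theorem~\ref{T.crit}]
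If $\hat\nu\equiv1$, then $\nu\equiv1$ by Lemma~\ref{L.comp}. If $\nu\equiv1$ and \eqref{e.nc} holds, then $\inf\hat\nu>0$ by Lemmas~\ref{L.local} and~\ref{L.comp}, and so $\hat\nu\equiv1$ by Lemma~\ref{L.01}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.regime}]
(a) If $\nu\equiv1$, then $h\equiv1$ by Lemma~\ref{L.comp}, and so $\hat a(\cdot\,,\cdot)$ is recurrent by Proposition~\ref{P.trans}.

(b) Lemma~\ref{L.comp}, Proposition~\ref{P.rec} and Lemma~\ref{L.local} give $\nu\geq L^{-1}\inf_D\nu>0$ on $G\times G$. Hence $\nu\equiv1$ by Lemma~\ref{L.01}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.dim}]
An irreducible random walk on $\Z^d$ is transient when $d\geq3$. It is recurrent when $d\leq2$ and its steps have mean zero and a finite $d$-th absolute moment \cite[Section~8]{Spitzer}. Assumption~\ref{A.standing} provides this moment, so the claim follows from Theorem~\ref{T.regime}.
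\end{proof}

\section{Discussion}
\label{s.disc}

The comparison in Section~\ref{s.duals} is short because the set $D$ contains every state in which the switching rates of the two particles interact. After stopping at $D$ there are no generators left to compare. By Lemma~\ref{L.01}, losing a constant factor at that moment does no harm.

The inhomogeneity of the seed-banks makes two points in the argument of \cite[Section~4.1]{HN02} delicate, and neither arises above. First, the meeting probability is expressed there by evaluating the migration kernel at the accumulated activity times. This treats those times as independent of the migration paths, which in general they are not when $K_i$ varies. In \eqref{e.timechange} we condition on the path instead. Second, certain meeting is inferred there from an infinite expected time spent together. For general Markov chains this inference fails \cite{KP}. In \eqref{e.first} it is replaced by a bound on a ratio of Green functions.

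Propositions~\ref{P.rec} and~\ref{P.trans} use no moments of the migration kernel and no upper bound on $K_i$. The identity \eqref{e.collision} does rely on symmetry. As in \cite{HN02}, we make no claim about non-symmetric kernels whose symmetrisation is recurrent, and we do not identify the clustering regime when $\kappa=\infty$.

\end{document}
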